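\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\uEnd}{\underline{\End}}
\newcommand{\uHom}{\underline{\Hom}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Simple helices on Fano threefolds in arbitrary characteristic}
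\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a Fano threefold with $b_2=1$ and $b_3=0$ over an algebraically closed field of any
characteristic. We prove that $X$ has full exceptional collections, that they all consist of
shifted vector bundles, and that mutations and shifts act on them simply transitively. This
extends theorems of Polishchuk and of Nordskova and Van den Bergh over $\C$, and gives
transitivity for families over any connected noetherian base. We also show that an exceptional
collection of length at least $3$ on $X$ that contains two sheaves is part of a full one.
One ingredient is a Noether--Lefschetz theorem for anticanonical surfaces in $X$, valid in all
characteristics.
\end{abstract}
\maketitle

\section{Background and the main results}

Let $k$ be an algebraically closed field, and let $X$ be a smooth Fano threefold over $k$ whose
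$\ell$-adic Betti numbers satisfy $b_2=1$ and $b_3=0$. We write $K$ for the canonical class
and $D^b(X)$ for the bounded derived category of coherent sheaves. A full exceptional
collection in $D^b(X)$ has four members, and the group $B_4\ltimes\Z^4$ acts on the set of
such collections, taken up to isomorphism. The factor $\Z^4$ shifts the individual objects.
The generators of the braid group $B_4$ replace an adjacent pair $(E,F)$ by its
{\it mutation} $(L_EF,E)$, where $L_EF$ is the cone of $\RHom(E,F)\otimes E\to F$.
Bondal and Polishchuk \cite{BP} conjectured that actions of this kind are transitive.

Over $\C$ the threefold $X$ is $\PP^3$, a quadric, $V_5$ or a member of the family $V_{22}$
(see \cite{IP}), and full exceptional collections of vector bundles on it were found in
\cite{Be}, \cite{Ka}, \cite{Or} and \cite{Ku}. Polishchuk \cite[Thm.~1.1]{Po} used the work of
Nogin \cite{No} on $K_0(X)$ to show that such collections form one orbit. The strongest
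published result is due to Nordskova and Van den Bergh \cite[Thm.~8.6, Cor.~8.7]{NV}: over $\C$
every full exceptional collection on $X$ consists of shifted bundles, and the action of
$B_4\ltimes\Z^4$ is free and transitive. Both proofs restrict to an anticanonical K3 surface of
Picard number $1$, and the second also uses the description by Bayer and Bridgeland of the
autoequivalences of such a complex surface. Our main result removes the condition on the
characteristic.

\begin{thm}\label{main-thm}
Let $X$ be a Fano threefold with $b_2=1$ and $b_3=0$ over an algebraically closed field of any
characteristic. Then $D^b(X)$ has a full exceptional collection, every such collection consists
of shifts of vector bundles, and $B_4\ltimes\Z^4$ acts simply transitively on the set of full
exceptional collections.
\end{thm}

The primes $2$, $3$, $5$ and $11$ are not excluded, and no explicit model of $V_{22}$ is used.
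Having all characteristics at our disposal, we can work over an arbitrary base. For a smooth
projective morphism $f:\XX\to B$, call a sequence of perfect complexes on $\XX$ a
{\it relative full exceptional collection} if it restricts to a full exceptional collection on
each geometric fibre. Mutations are defined using $Rf_*R\uHom$.

\begin{cor}\label{base-cor}
Let $B$ be a connected noetherian scheme and $\XX\to B$ a smooth projective family of Fano
threefolds with $b_2=1$ and $b_3=0$. Relative full exceptional collections exist \'etale locally
on $B$ and consist of shifted vector bundles. Given two of them, there is a unique braid that
takes the first to the second, up to shifts and twists by line bundles from $B$.
\end{cor}

We can also drop the assumption of fullness when two of the objects are sheaves.

\begin{thm}\label{nonfull-thm}
Let $X$ be as in Theorem \ref{main-thm}, and let $(E_1,\ldots,E_m)$ be an exceptional collection
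in $D^b(X)$ with $m\ge3$. If at least two of the $E_i$ are shifts of sheaves, then the
collection is part of a full exceptional collection of shifted vector bundles.
\end{thm}

The best possible statement would be that {\it every} exceptional collection on $X$ is part of
a full one. We do not prove this. However, Theorem \ref{spec-thm} below shows that if it holds
in characteristic $0$, then it holds in every characteristic.

Recall that a {\it simple helix} of bundles on $X$ is a sequence $(E_a)_{a\in\Z}$ with
$E_{a-4}\simeq E_a(K)$, such that any four consecutive terms form a full exceptional collection
and $\Ext^i(E_a,E_b)=0$ for $a\le b$, $i\ne0$. In characteristic $0$ each full exceptional
collection of bundles on $X$ extends to a simple helix (see \cite{Bo}, \cite{BP}). By Serre
duality a simple helix satisfies
\begin{equation}\label{van-eq}
\Ext^1(E_a,E_b)=\Ext^2(E_a,E_b)=0\ \text{ for all } a,b,\qquad \Hom(E_a,E_b)=0\ \text{ for } a>b,
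\end{equation}
and one has $L_{E_{a-3}}L_{E_{a-2}}L_{E_{a-1}}E_a\simeq E_{a-4}[3]$.

Suppose that $k$ has characteristic $p>0$, and let $W$ be its ring of Witt vectors. Kawakami and
Tanaka \cite{KT} proved that $X$ is the special fibre of a smooth projective $W$-scheme $\XX$,
that Kodaira vanishing holds on $X$, that its Hodge--de Rham spectral sequence degenerates, and
that its crystalline cohomology is torsion free. So $X$ has the same Hodge numbers as the
geometric generic fibre $X^0$ of $\XX$; in particular,
\begin{equation}\label{hodge-eq}
H^0(\Omega^1_X)=H^0(\Omega^2_X)=H^1(\Omega^2_X)=0.
\end{equation}
Line bundles lift uniquely to $\XX$. Hence $\operatorname{Pic}X=\Z h$ and $-K=\iota h$, where
$(\iota,h^3)$ is $(4,1)$, $(3,2)$, $(2,5)$ or $(1,22)$. The class $h$ is very ample (see
\cite{Me}, \cite{Ta}).

An exceptional object $E\in D^b(X)$ has $\Ext^1(E,E)=\Ext^2(E,E)=0$, so it lifts uniquely to a
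perfect complex on $\XX$ (see \cite[\S3]{Li}). Let $\lambda(E)\in D^b(X^0)$ be the geometric
generic fibre of this lift. By Nakayama's lemma $\lambda$ takes exceptional collections to
exceptional collections, and it commutes with mutations and shifts. It also preserves fullness:
the mutation of $\OO_\XX(jK)$ through the lift of a full collection vanishes on $X$, hence is
zero for all $j$. These formal remarks do not show that $\lambda$ is injective or surjective,
since exceptional objects in a family need not have a limit, nor a unique one. This is supplied
by the next theorem.

\begin{thm}\label{spec-thm}
In the above situation assume that $X$ contains a smooth anticanonical surface of Picard
number $1$. Let $(E^0_a)$ be a simple helix of bundles on $X^0$. Then for each $a$ there is an
exceptional object $E_a\in D^b(X)$, unique up to isomorphism, with $\lambda(E_a)\simeq E_a^0$.
The objects $E_a$ are vector bundles and satisfy \eqref{van-eq}.
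\end{thm}

The assumption holds after enlarging $k$, by the following result. In characteristic $0$ it is a
case of Moishezon's theorem \cite{Mo}.

\begin{thm}\label{NL-thm}
Let $X$ be as in Theorem \ref{main-thm}. Then the geometric generic member of $|-K|$ is a
K3 surface of Picard number $1$.
\end{thm}

Theorems \ref{spec-thm} and \ref{nonfull-thm} and Corollary \ref{base-cor} are proved in
section \ref{lift-sec}, and Theorem \ref{NL-thm} in section \ref{NL-sec}. We deduce the main
result right away.

\begin{proof}[Proof of Theorem \ref{main-thm}]
It suffices to prove the theorem over a larger algebraically closed field. Indeed, isomorphisms
of exceptional objects and the property of being a shifted bundle descend to $k$, while a full
exceptional collection over the larger field can be spread out over a $k$-variety and
specialized to a general $k$-point. In characteristic $0$ the theorem follows from the results
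quoted above and the Lefschetz principle. So let $k$ have characteristic $p$. By Theorem
\ref{NL-thm} we may assume that Theorem \ref{spec-thm} applies.

Take a full exceptional collection of bundles on $X^0$, extend it to a simple helix $(E^0_a)$,
and let $(E_a)$ be the corresponding bundles on $X$. Uniqueness gives $E_{a-4}\simeq E_a(K)$.
Thus $\Ext^3(E_a,E_b)=\Hom(E_b,E_{a-4})^*=0$ for $a\le b+3$, and together with \eqref{van-eq}
this shows that any four consecutive terms form an exceptional collection. The object
$L_{E_{a-3}}L_{E_{a-2}}L_{E_{a-1}}E_a[-3]$ is exceptional and $\lambda$ sends it to $E^0_{a-4}$.
By uniqueness again, it is isomorphic to $E_{a-4}$. Therefore the admissible subcategory
$\langle E_1,\ldots,E_4\rangle$ contains $E_1(jK)$ for all $j\ge0$. Since $-K$ is ample, its
right orthogonal is zero, i.e., $(E_1,\ldots,E_4)$ is full.

By \cite{NV}, every full exceptional collection on $X^0$ consists of shifted bundles. It
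follows that $\lambda$ is a $B_4\ltimes\Z^4$-equivariant bijection between the sets of full
exceptional collections on $X$ and on $X^0$, and that those on $X$ consist of shifted bundles.
The action on the second set is simply transitive by \cite{NV}.
\end{proof}

\section{Proofs via lifting of rigid objects}\label{lift-sec}

We pass to anticanonical K3 surfaces, as was done by Zube \cite{Zu} and then in \cite{Po} and
\cite{NV}. The main point is that on a K3 surface of Picard number $1$ the cohomology sheaves
of a rigid complex cannot jump under specialization (Lemma \ref{flat-lem}).

An object $G\in D^b(S)$ on a K3 surface $S$ is {\it rigid} if $\Ext^1(G,G)=0$, and
{\it spherical} if $\RHom(G,G)\simeq k\oplus k[-2]$. By Serre duality, the derived restriction
of an exceptional object on $X$ to a smooth anticanonical surface is spherical. In this section
stability means Gieseker stability. The following lemma goes back to Mukai \cite{Mu}. We include
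the proof to make clear that the characteristic plays no role.

\begin{lem}\label{mukai-lem}
Let $S$ be a K3 surface of Picard number $1$ over an algebraically closed field.

(i) Let $G_1\to G\to G_2$ be an exact triangle with $\Hom(G_1,G_2)=0$. If $G$ is rigid, then so
are $G_1$ and $G_2$.

(ii) A nonzero rigid sheaf $G$ has a subsheaf $F^{\oplus m}$, where $m\ge1$ and $F$ is a stable
spherical bundle, such that $\Hom(F,G/F^{\oplus m})=0$.

(iii) A spherical sheaf is a stable bundle, and is determined by its rank and $c_1$.
\end{lem}

\begin{proof}
(i) Since $\Ext^2(G_2,G_1)=\Hom(G_1,G_2)^*=0$, a morphism $u:G_1\to G_1[1]$ extends to
$\tilde u:G\to G_1[1]$. The composition of $\tilde u$ with $G_1[1]\to G[1]$ is zero, so
$\tilde u$ factors through $G_2\to G_1[1]$. Hence $u$ factors through a morphism $G_1\to G_2$
and vanishes. The argument for $G_2$ is dual.

(ii) A nonzero rigid sheaf $T$ has $\chi(T,T)>0$, while a torsion sheaf has
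$\chi(T,T)=-c_1(T)^2\le0$. So there are no nonzero rigid torsion sheaves, and $G$ is torsion
free by (i). Let $F\subset G$ be a stable subsheaf with the largest reduced Hilbert polynomial,
and let $G_1\subset G$ be maximal among the subsheaves that are iterated extensions of $F$.
A nonzero map $F\to G/G_1$ would be injective, so $\Hom(F,G/G_1)=0$. By (i), $G_1$ is rigid.
Thus the even number $\chi(F,F)=2-\dim\Ext^1(F,F)$ is positive. It follows that $F$ is
spherical and $G_1\simeq F^{\oplus m}$. Finally, put $T=F^{\vee\vee}/F$. Applying (i) to the
triangle $T[-1]\to F\to F^{\vee\vee}$ we see that $T$ is rigid, hence zero.

(iii) For spherical bundles $F$, $F'$ of ranks $r$, $r'$ with first Chern classes $c$, $c'$,
Riemann--Roch gives
\[
\chi(F,F')=\frac{r}{r'}+\frac{r'}{r}+\frac{(r'c-rc')^2}{2rr'}>0 .
\]
Iterating the construction in (ii), we filter a spherical sheaf $G$ by stable spherical bundles
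$F_1,\ldots,F_n$ with non-increasing reduced Hilbert polynomials. Either $F_1\simeq F_n$ or
$\Hom(F_1,F_n)=0$, and in both cases $\Hom(F_n,F_1)\neq0$. If $n>1$, this produces a nonzero
non-invertible endomorphism $G\to F_n\to F_1\to G$, which is impossible. So $G$ is a stable
bundle. Two such bundles with the same $r$ and $c$ have the same Hilbert polynomial, and there
is a nonzero map between them in one direction. Hence they are isomorphic.
\end{proof}

In the next two lemmas $\cS$ is a smooth projective $W$-scheme whose special fibre $S$ is a
K3 surface of Picard number $1$, and we assume that every line bundle on $S$ lifts to $\cS$.
We will use the following consequence of Nakayama's lemma. If $\GG$, $\GG'$ are perfect
complexes on $\cS$ with derived special fibres $G$, $G'$, and $\Ext^{i+1}(G,G')=0$, then
$\Ext^i(\GG,\GG')\to\Ext^i(G,G')$ is surjective.

\begin{lem}\label{flat-lem}
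Every rigid object $G\in D^b(S)$ lifts to a perfect complex $\GG$ on $\cS$. The lift is unique
up to isomorphism, and all its cohomology sheaves are locally free.
\end{lem}

\begin{proof}
Since $\Ext^1(G,G)=0$, the identity of $G$ extends to a morphism between any two lifts, and this
morphism is an isomorphism. So it is enough to construct one lift with locally free cohomology.

First let $F$ be a spherical bundle. The trace map $\Ext^2(F,F)\to H^2(\OO_S)$ is dual to the
unit $k\to\End(F)$, so it is an isomorphism, even when $p$ divides the rank. At each order it
takes the obstruction to lifting $F$ to the obstruction to lifting $\det F$. The latter
vanishes, because $\det F$ lifts to $\cS$ and $H^1(\OO_S)=0$. By Grothendieck's existence
theorem, $F$ lifts to a bundle $\FF$ on $\cS$.

In general, the cohomology sheaves $\HH^i(G)$ are rigid by Lemma \ref{mukai-lem}(i), applied to
the truncation triangles. In particular they are torsion free, and we use induction on the sum
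of their ranks. Let $\HH^a(G)$ be the lowest nonzero one, and take
$F^{\oplus m}\subset\HH^a(G)$ as in Lemma \ref{mukai-lem}(ii). We get a triangle
\[
G_1\to G\to G_2\xrightarrow{\ e\ }G_1[1],\qquad G_1=F^{\oplus m}[-a],
\]
in which $G_2$ is concentrated in degrees $\ge a$ and $\Hom(G_1,G_2)=0$. So $G_2$ is rigid, and
by induction it has a lift $\GG_2$ with locally free cohomology, concentrated in degrees
$\ge a$. Put $\GG_1=\FF^{\oplus m}[-a]$. By Serre duality $\Ext^2(G_2,G_1)=0$, so $e$ lifts to a
morphism $\GG_2\to\GG_1[1]$. The corresponding extension $\GG$ is a lift of $G$. The sheaf
$\HH^a(\GG)$ is an extension of $\HH^a(\GG_2)$ by $\FF^{\oplus m}$, and
$\HH^i(\GG)=\HH^i(\GG_2)$ for $i\ne a$.
\end{proof}

\begin{lem}\label{ext-lem}
Let $\FF$, $\FF'$ be the lifts of spherical bundles $F$, $F'$ on $S$. Then for every $i$ the
dimension of $\Ext^i(F,F')$ is the same as for the generic fibres of $\FF$ and $\FF'$.
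\end{lem}

\begin{proof}
Let $\GG$ be the cone of $\RHom(\FF,\FF')\otimes^L_W\FF\to\FF'$. Its special fibre is the image
of $F'$ under the spherical twist along $F$, which is an autoequivalence (see \cite{ST}). So
Lemma \ref{flat-lem} applies to $\GG$, and the sheaves $\HH^1$ of the two fibres of $\GG$ have
the same rank. On the special fibre this sheaf is $\Ext^2(F,F')\otimes F$, and similarly on the
generic fibre. This proves the case $i=2$. Exchanging $F$ and $F'$ and using Serre duality we get
the case $i=0$. The case $i=1$ follows from the constancy of the Euler characteristic.
\end{proof}

Now we go from the surface back to the threefold. In the next two lemmas $X$ is any Fano
threefold with $-K$ very ample, over any algebraically closed field, and $i:S\hookrightarrow X$
is a smooth anticanonical surface. We call a bundle $V$ on $S$ {\it $1$-acyclic} if
$H^1(S,V(jK))=0$ for all $j\in\Z$.

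\begin{lem}\label{lef-lem}
Let $Z\subset X\setminus S$ be a finite set, and $V$ a vector bundle on $U=X\setminus Z$.
If $V|_S$ is $1$-acyclic, then $H^1(U,V(jK))=0$ for all $j$. If $H^0(S,V(jK))=0$ for all
$j\ge0$, then $H^0(U,V)=0$.
\end{lem}

\begin{proof}
Extend $V$ to a reflexive sheaf on $X$ and choose an exact sequence $0\to V\to V_0\to V_1$ with
$V_0$ and $V_1$ locally free on $X$. As $Z$ has codimension $3$, the groups $H^0$ and $H^1$ of
a bundle on $X$ do not change on restriction to $U$. So $H^0(U,V(jK))=H^1(U,V(jK))=0$ for
$j\gg0$. Both assertions follow by descending induction from the sequences
$0\to V((j+1)K)\to V(jK)\to V(jK)|_S\to0$.
\end{proof}

If $F$ is a bundle on $X$ with $F|_S$ simple, then $H^0(S,\uEnd(F)(jK))=0$ for $j\ge1$. So the
lemma gives
\begin{equation}\label{simple-eq}
\Hom(F,F(K))=0,\qquad \End(F)=k.
\end{equation}
The next lemma is a version of \cite[Thm.~1.2]{Po} in which one of the two objects is allowed
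to be a complex.

\begin{lem}\label{uniq-lem}
Let $F$ be a bundle on $X$ such that $\uEnd(F)|_S$ is $1$-acyclic. If $E\in D^b(X)$ is
exceptional and $Li^*E\simeq F|_S$, then $E\simeq F$.
\end{lem}

\begin{proof}
The closed set $Z$ where $E$ fails to be a vector bundle in degree $0$ misses the ample
divisor $S$, so it is finite. Put $U=X\setminus Z$. By Lemma \ref{lef-lem} we have
$H^1(U,\uHom(F,E)(K))=0$, so the isomorphism on $S$ extends to a map $F|_U\to E|_U$. The
divisor of its determinant misses $S$, hence is empty. Thus $E|_U\simeq F|_U$.

Consider the complex $A=E^\vee\otimes^LE$. By Lemma \ref{lef-lem} and \eqref{simple-eq}, the
map $H^n(X,A)\to H^n(U,A)$ is bijective for $n\le1$. Since also $H^2(X,A)=0$, we get
$H^n_Z(A)=0$ for $n\le2$. Let $x\in Z$, and suppose that the extreme nonzero terms of the minimal
free complex representing $E_x$ are $l$ degrees apart. Then $A_x$ is represented by a minimal
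free complex whose lowest nonzero term is in degree $-l$. We have
$R\Gamma_x(A)=A_x\otimes I[-3]$, where $I=H^3_x(\OO_X)$. By minimality the differential kills
the socle of $A_x^{-l}\otimes I$, so $H^{3-l}_x(A)\ne0$. Therefore $l=0$, which means that $E$
is a vector bundle near $x$. So $Z$ is empty.
\end{proof}

The idea of obtaining bundles on a Fano threefold by extension from a K3 section is due to
Mukai; see \cite{BKM} for a treatment in characteristic $0$. In our situation the obstructions
to extension vanish because they lie in torsion-free $W$-modules and vanish generically.

\begin{proof}[Proof of Theorem \ref{spec-thm}]
Let $S\subset X$ be a smooth anticanonical surface of Picard number $1$. As $H^1(\OO_X(-K))=0$,
it lifts to a relative anticanonical surface $\cS\subset\XX$. Its geometric generic fibre $S^0$
also has Picard number $1$. The intersection form on $S$ is even and $(h|_S)^2$ is $4$, $6$,
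$10$ or $22$, so $h|_S$ generates $\operatorname{Pic}S$; likewise for $S^0$. In particular,
Lemmas \ref{flat-lem} and \ref{ext-lem} apply to $\cS$. From \eqref{van-eq} on $X^0$ we get
\begin{equation}\label{van-S-eq}
\Ext^1_{S^0}(E^0_a,E^0_b)=0\ \text{ for all } a,b,\qquad
\Hom_{S^0}(E^0_a,E^0_b)=0\ \text{ for } a>b,
\end{equation}
where restriction to $S^0$ is understood. Fix $a$ and write $E^0=E^0_a$.

\smallskip
\noindent{\it Step 1: specialization on the surface.}
The bundle $E^0|_{S^0}$ is spherical, hence stable. The relative moduli space of semistable
sheaves on $\cS/W$ is projective (see \cite{La}), so $S$ carries a semistable sheaf $F$ with
the same Hilbert polynomial. Its Mukai vector has square $-2$, so it is primitive. As the Picard
number is $1$, it follows that $F$ is stable, and then that $F$ is a spherical bundle. Let
$\FF$ be its lift to $\cS$. By Lemma \ref{mukai-lem}(iii) we have
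$\FF|_{S^0}\simeq E^0|_{S^0}$. By Lemma \ref{ext-lem} and \eqref{van-S-eq}, the bundle
$\uEnd(F)$ is $1$-acyclic.

\smallskip
\noindent{\it Step 2: extension to a formal neighborhood.}
We claim that $\FF$ extends successively to all the divisors $n\cS\subset\XX$. Suppose that
$\FF_n$ is an extension to $n\cS$. The obstruction to extending it to $(n+1)\cS$ lies in
$H^2(\cS,\uEnd(\FF)(nK))$. This $W$-module is torsion free, since $H^1(S,\uEnd(F)(nK))=0$.
On the other hand, $\uEnd(E^0)|_{S^0}$ is $1$-acyclic, so the extension of $E^0|_{S^0}$ to
$nS^0$ is unique up to isomorphism. Hence $\FF_n|_{nS^0}\simeq E^0|_{nS^0}$, and the obstruction
vanishes on the geometric generic fibre. So it is zero, which proves the claim.

\smallskip
\noindent{\it Step 3: extension to $X$.}
Reducing modulo $p$, we obtain a bundle on the formal completion of $X$ along $S$. By
Grothendieck's effective Lefschetz theorem (see \cite[IV, Thm.~1.5]{Ha}), it comes from a bundle
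on an open neighborhood $U$ of $S$. The complement $Z$ of $U$ is finite. Let $E$ be the reflexive
extension of this bundle to $X$, so that $E|_S\simeq F$, and let $A=\uEnd(E)$. In the exact
sequence
\[
H^1(U,A(jK))\to H^2_Z(A)\to H^2(X,A(jK))
\]
the first term vanishes by Lemma \ref{lef-lem}, and the last one vanishes for $j\ll0$. So the
reflexive sheaf $A$ has depth $3$ at the points of $Z$, i.e., it is locally free. A reflexive
module over a regular local ring whose endomorphism module is free is itself free
\cite[Thm.~4.4]{AG}. Thus $E$ is a vector bundle.

Now Lemma \ref{lef-lem} with $Z=\emptyset$ and Serre duality give $H^1(X,A)=H^2(X,A)=0$. Together
with \eqref{simple-eq} this shows that $E$ is exceptional. Its lift to $\XX$ restricts to $\FF$
on $\cS$, by the uniqueness in Lemma \ref{flat-lem}. Hence $\lambda(E)$ and $E^0$ have
isomorphic restrictions to $S^0$, and $\lambda(E)\simeq E^0$ by Lemma \ref{uniq-lem}.
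We set $E_a=E$.

\smallskip
\noindent{\it Step 4: uniqueness.}
Let $E'\in D^b(X)$ be any exceptional object with $\lambda(E')\simeq E^0$, and let $\GG$ be the
derived restriction to $\cS$ of its lift. The special fibre $Li^*E'$ of $\GG$ is spherical, so
the cohomology sheaves of $\GG$ are locally free by Lemma \ref{flat-lem}. On $S^0$ only the one
in degree $0$ is nonzero. Hence $Li^*E'$ is a spherical bundle with the same rank and $c_1$ as
$F$. By Lemma \ref{mukai-lem}(iii) it is isomorphic to $F=E|_S$, and so $E'\simeq E$ by Lemma
\ref{uniq-lem}.

\smallskip
Finally, uniqueness gives $E_{a-4}\simeq E_a(K)$, and by Lemma \ref{ext-lem} the vanishings
\eqref{van-S-eq} hold for the restrictions of the $E_a$ to $S$. Lemma \ref{lef-lem}, applied to
$\uHom(E_a,E_b)$, and Serre duality now give \eqref{van-eq}.
\end{proof}

\begin{lem}\label{det-lem}
Let $X$ be as in Theorem \ref{main-thm}, and let $F$ be a bundle belonging to a full exceptional
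collection. An exceptional sheaf $E$ with the same rank and $c_1$ as $F$ is isomorphic to $F$.
\end{lem}

\begin{proof}
Enlarging $k$, we can choose a smooth anticanonical surface $S$ of Picard number $1$ that
contains no associated point of $E$. Then $Li^*E$ is a spherical sheaf, so $Li^*E\simeq F|_S$ by
Lemma \ref{mukai-lem}(iii). By the proof of Theorem \ref{main-thm}, $F$ belongs to a sequence
satisfying \eqref{van-eq}, so $\uEnd(F)|_S$ is $1$-acyclic. It remains to apply Lemma
\ref{uniq-lem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{base-cor}]
Take a full exceptional collection of bundles on a geometric fibre. Since $\Ext^2(E,E)=0$ for
each of its members $E$, the stack of vector bundles on $\XX/B$ is smooth over $B$ at the
corresponding points. Being a full exceptional collection is an open condition, and a smooth
morphism has sections \'etale locally on its image. This proves existence.

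By Theorem \ref{main-thm}, a member of a relative full exceptional collection is a shifted bundle
on each fibre, hence a shifted bundle. Let $(\EE_i)$ and $(\EE'_i)$ be two such collections.
There is a unique element of $B_4\ltimes\Z^4$ that identifies them on one chosen geometric fibre.
Applying it and shifting, we may assume that $\EE_i$ and $\EE'_i$ are bundles that agree on this
fibre. As $B$ is connected, they have the same rank and degree on every geometric fibre. So
they are fibrewise isomorphic by Lemma \ref{det-lem}. Then $L_i=Rf_*\uHom(\EE_i,\EE'_i)$ is a
line bundle on $B$, and the evaluation $\EE_i\otimes f^*L_i\to\EE'_i$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfull-thm}]
We may enlarge $k$, and we may assume that $E_i$ and $E_j$ are sheaves for some $i<j$. In
characteristic $p$, the objects $\lambda(E_i)$ and $\lambda(E_j)$ are again sheaves. If
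$(\lambda(E_1),\ldots,\lambda(E_m))$ is part of a full collection on $X^0$, then by Theorem
\ref{spec-thm} and the proof of Theorem \ref{main-thm}, $(E_1,\ldots,E_m)$ is part of the
corresponding full collection on $X$. So let $k$ have characteristic $0$.

The Euler form on $K_0(X)\simeq\Z^4$ has determinant $1$. Therefore the classes of the $E_l$ form
a semiorthogonal basis if $m=4$, and extend to one if $m=3$. Nogin \cite{No} proved that any two
semiorthogonal bases of $K_0(X)$ are related by mutations, changes of sign, and an isometry of
the Euler form. An isometry commutes with multiplication by $[\OO_X(K)]$, which has a single
Jordan block. So it is multiplication by a class in $K_0(X)$, necessarily of rank $\pm1$. Up to
sign, it acts on rank and $c_1$ as tensoring with a line bundle does. Consequently, there is a
full exceptional collection of bundles containing, in this order, two bundles with the same
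ranks and $c_1$ as $E_i$ and $E_j$. By Lemma \ref{det-lem} these are $E_i$ and $E_j$ themselves.

Mutating the other two bundles to the left, we get a full exceptional collection
$(F_1,F_2,E_i,E_j)$. By Theorem \ref{main-thm} and the helix property, $\RHom(F_1,F_2)$ is
concentrated in one degree. Thus $\langle E_i,E_j\rangle^\perp=\langle F_1,F_2\rangle$ is the
derived category of a generalized Kronecker quiver. Mutating in the same way the remaining
objects of $(E_1,\ldots,E_m)$, we obtain an exceptional collection of length $m-2$ in this
category. By \cite{CB} it is full if $m=4$, and can be completed to a full one by adding an
object on the left if $m=3$. Hence the same is true of $(E_1,\ldots,E_m)$ in $D^b(X)$. By
Theorem \ref{main-thm} the resulting collection consists of shifted bundles.
\end{proof}

\section{Proof of the Noether--Lefschetz theorem}\label{NL-sec}

In this section $k$ has characteristic $p$. Let $\rho$ be the Picard number of the geometric
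generic member of $|-K|$. We first show that $\rho$ is $1$ or $22$ by the method of moments of
Katz (see \cite{Katz1}, \cite{Katz2}), which does not require Lefschetz pencils. Then we rule
out the supersingular case $\rho=22$.

We may assume that $k=\overline{\F}_p$. Indeed, $X$ can be spread out over a finitely generated
$\F_p$-algebra together with its anticanonical system, and $\rho$ does not decrease on passing
to a closed fibre.

\begin{lem}\label{irr-lem}
Either $\rho=1$ or $\rho=22$.
\end{lem}

\begin{proof}
Let $V=H^0(\OO_X(-K))$ and $n=\dim V$. Write $S_s$ for the zero scheme of $s\in V$, and let
$V^\circ\subset V$ be the dense open set where $S_s$ is a smooth surface. The primitive parts of
$H^2(S_s,\Q_\ell)$ form a lisse sheaf $\mathcal{P}$ on $V^\circ$, pure of weight $2$.

Let $\F_q$ be any finite field over which $X$ is defined, so that $\#X(\F_q)=q^3+q^2+q+1$.
Choose $s\in V(\F_q)$ uniformly at random. Since $-K$ is very ample, the events $x\in S_s$, for
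$x\in X(\F_q)$, are pairwise independent and have probability $1/q$. So $\#S_s(\F_q)$ has mean
$q^2+q+1+q^{-1}$ and variance $q^2-q^{-2}$. Putting $t_s=\#S_s(\F_q)-q^2-q-1$, we get
\[
\sum_{s\in V(\F_q)}t_s^2=q^{n+2}.
\]
For $s\in V^\circ(\F_q)$ the number $t_s$ is the trace of Frobenius on $\mathcal{P}_s$. By
Deligne's theory of weights, $\mathcal{P}$ is geometrically semisimple, and the dimension of its
geometric endomorphism algebra is
$\limsup_q q^{-n-2}\sum_{s\in V^\circ(\F_q)}t_s^2$ (see \cite[Lemma~7.0.3]{Katz1}). This
dimension is therefore $1$, i.e., $\mathcal{P}$ is geometrically irreducible. The primitive
divisor classes on the geometric generic fibre span a monodromy invariant subspace of dimension
$\rho-1$. Hence $\rho-1$ is $0$ or $21$.
\end{proof}

\begin{lem}\label{ord-lem}
If $\iota\ge2$, then $\rho\ne22$.
\end{lem}

\begin{proof}
A smooth $\Sigma\in|h|$ is a del Pezzo surface of degree $9$, $8$ or $5$. So it contains an
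anticanonical cycle $\Gamma$ of smooth rational curves. By Kodaira vanishing
$\Gamma=\Sigma\cap\Sigma'$ for some $\Sigma'\in|(\iota-1)h|$, and
$H^1(\OO_\Sigma)=H^1(\OO_{\Sigma'})=0$. The Mayer--Vietoris sequence gives an injection
$H^1(\OO_\Gamma)\to H^2(\OO_{\Sigma+\Sigma'})$ of one-dimensional spaces that commutes with
Frobenius. Frobenius is bijective on $H^1(\OO_\Gamma)$. Hence it is bijective on $H^2(\OO_S)$
for $S=\Sigma+\Sigma'$, and so for general $S\in|-K|$. Such a K3 surface is ordinary, and has
Picard number at most $20$ (see \cite{Ar}).
\end{proof}

For $\iota=1$ we count moduli, and this requires a bound on automorphisms.

\begin{lem}\label{aut-lem}
If $\iota=1$, then $\dim\Aut(X)\le3$.
\end{lem}

\begin{proof}
Let $G$ be the reduced identity component of $\Aut(X)$, and $\fg\subset H^0(T_X)$ its Lie
algebra. Assume $\fg\ne0$. Let $r$ be the generic rank of the evaluation
$\fg\otimes\OO_X\to T_X$, and let $\OO_X(mh)$ be the determinant of the saturation of its image.
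Consider the map
\[
\pi:\Lambda^r\fg\to H^0(\OO_X(mh)).
\]
If $\pi$ has rank $1$, then the kernel of $\fg\to T_xX$ is the same for all general $x$. It is
then zero, so $\dim G=r\le3$. Thus it suffices to show that $\pi$ has rank $1$.

If $r\le2$, then $\OO_X(mh)$ is a subsheaf of $\Lambda^rT_X\simeq\Omega^{3-r}_X(h)$. By
\eqref{hodge-eq} we have $m\le0$, and we are done. Let $r=3$. Then $m=1$, and $G$ has an open
orbit $O$, on which the evaluation is surjective. At the points of $X\setminus O$ it is not
surjective. So if $X\setminus O$ contains a divisor, then all sections in the image of $\pi$
vanish on it, and they are proportional because $\operatorname{Pic}X=\Z h$.

It remains to exclude the case $\dim(X\setminus O)\le1$. The threefold $X^0$ contains a line
by Shokurov's theorem (see \cite{IP}), and hence so does $X$. The normal bundle of a line has
Euler characteristic $1$, so $X$ contains infinitely many lines, and one of them, say $L$,
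meets $O$. Then $T_X|_L$ is generically generated by sections, so it is a sum of line bundles
of nonnegative degrees. As it contains $T_L\simeq\OO_L(2)$, its degree is at least $2$. This
contradicts $-K\cdot L=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NL-thm}]
By Lemmas \ref{irr-lem} and \ref{ord-lem} we only have to derive a contradiction from $\iota=1$
and $\rho=22$. In this case $|-K|\simeq\PP^{13}$, and all its smooth members have Picard
number $22$. Polarized K3 surfaces with Picard number $22$ depend on at most $9$ moduli (see
\cite{Ar}, \cite{Og}, and \cite{RS} for $p=2$). Hence there are a K3 surface $S$, an irreducible
variety $T$, and a family of embeddings $i_t:S\hookrightarrow X$, $t\in T$, whose images fill out
a subvariety of $|-K|$ of dimension at least $4$.

Fix one of these embeddings $i$, and consider the morphism of schemes
\[
\Aut(X)\to\operatorname{Mor}(S,X),\qquad g\mapsto g\circ i.
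\]
The obstructions to its smoothness lie in $H^1(X,T_X(-i(S)))\simeq H^1(\Omega^2_X)$, as in the
deformation theory of Fano--K3 pairs in \cite{Bea}. This group vanishes by \eqref{hodge-eq}.
So the morphism is smooth, and its image is open. Thus for general $t$ the surface $i_t(S)$
lies in the $\Aut(X)$-orbit of $i(S)$. This gives $\dim\Aut(X)\ge4$, contrary to Lemma
\ref{aut-lem}.
\end{proof}

\end{document}
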